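# Sharp Dold–Kan theorems, homotopy coherent and non-abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walde proved a homotopy coherent Dold–Kan correspondence for ordinary categories with a three-fold factorization satisfying a triangularity condition. We replace his hypotheses by a necessary and sufficient condition. It involves only a class of face maps, allows the indexing category to be an ∞-category, and determines which primes must be inverted. We also prove a transfer principle: if all presheaves of abelian groups satisfy the Kan condition for these faces, then so do all presheaves with values in any semi-abelian category. It follows that the Lack–Street normalization functor is monadic for semi-abelian targets without their extra assumption, as they expected.

## 1. Introduction

### 1.1. Previous results

**Coherent results.** Walde [W, Theorem 1] attaches a pointed category $N_0$ to each *DK-triple* $(B,E,E^\vee)$. He proves that
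$$\operatorname{Fun}(B,\mathcal A)\simeq\operatorname{Fun}^0(N_0,\mathcal A)$$
for every weakly idempotent complete additive ∞-category $\mathcal A$, where $\operatorname{Fun}^0$ denotes pointed functors. Here $B$ is an ordinary category, subject to five axioms recalled in §4. The theorem contains those of Dold–Kan, Pirashvili, and Lack–Street [LS].

**Ordinary additive targets.** Kuhn [Ku] proved an equivalence for functors on $\mathbb F_q$-vector spaces when $q$ is invertible in the coefficients. Li [L1, L2] treats locally finite generalized Reedy categories. He characterizes when their standard modules are projective, and when these modules induce an equivalence with representations of the core groupoid. Warg [Wa] constructs Morita-equivalent normalizations for linear categories with a suitable action of the maximum-preserving simplicial operators, including all crossed simplicial groups. These results are 1-categorical.

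**Non-abelian targets.** Moore's theorem that simplicial groups are Kan complexes extends to regular Mal'tsev categories [CKP]. Bourn [Bo] proved that simplicial normalization is monadic for semi-abelian categories. Lack and Street extended monadicity to their setting under an extra assumption. They write in their introduction that they "feel the extra assumption should not be necessary".

### 1.2. Setting

Let $B$ be a small ∞-category. Equations between its morphisms are read in $hB$. We use presheaves; replacing the target by its opposite gives Walde's covariant convention.

**Definition.** Let $F$ be a wide subcategory of $hB$ whose arrows are monomorphisms of $B$. It need not contain all isomorphisms. A *face* of $b$ is a subobject represented by an arrow of $F$. We call $F$ a *face system* if:

- **(F1)** The poset $F(b)$ of faces of each object $b$ is finite.
- **(F2)** Each $f:x\to b$ factors through a smallest face, $\operatorname{im}f$.
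- **(F3)** For $s:a\to b$ in $F$, every face of $b$ contained in $s$ has the form $st$ with $t\in F(a)$.

Choose a representative $s:b_s\to b$ in $F$ for each face, using the identity for the largest one. Write $\partial b$ for the set of proper faces.

A map is *singular* if its image is a proper face, and *regular* otherwise. A regular map $f:a\to c$ is *essential* if $fs$ is singular for every $s\in\partial a$. We obtain unions of components
$$\operatorname{Ess}(a,c)\subseteq\operatorname{Reg}(a,c)\subseteq\operatorname{Map}_B(a,c).$$

Let $R_b$ be the pointed presheaf obtained from the representable $h_b$ by collapsing the singular maps. Thus $R_b(x)=\operatorname{Reg}(x,b)_+$. Let $N_0$ be the full subcategory of pointed presheaves on the $R_b$ and the zero object. Its mapping spaces are the $\operatorname{Ess}(a,c)_+$ (Lemma 2.1).

For $X:B^{op}\to\mathcal C$ with $\mathcal C$ pointed, the *normalization* $NX(b)$ is the object representing
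$$T\mapsto\operatorname{Map}_*\bigl(R_b,\operatorname{Map}(T,X(-))\bigr),$$
if there is one. When all these objects exist, they define a functor
$$N:\operatorname{Fun}(B^{op},\mathcal C)\longrightarrow\operatorname{Fun}^0(N_0^{op},\mathcal C).$$

If $\mathcal C$ has finite limits, then $NX(b)$ is the fibre of
$$X(b)\longrightarrow X(\partial b):=\lim_{s\in\partial b}X(b_s).$$
For an ordinary regular category $\mathcal C$, call $X$ *Kan* if all these maps are regular epimorphisms. For $\Delta$, with $F$ the injections preserving $0$, they are restrictions to horns and $NX$ is the Moore complex.

Fix a subring $k\subseteq\mathbb Q$. An additive ∞-category is *$k$-linear* if every integer invertible in $k$ acts invertibly on every object. This is no condition when $k=\mathbb Z$. It is *weakly idempotent complete* if every retraction $A\to A'$ is equivalent to a projection $A'\oplus A''\to A'$. Call it *$k$-admissible* if it has both properties.

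### 1.3. New results

Define
$$\Phi_{b,c}:H_*(\operatorname{Reg}(b,c);k)\longrightarrow\bigoplus_{s\in F(b)}H_*(\operatorname{Ess}(b_s,c);k).$$
Its $s$-component is induced by the pointed map that sends $f$ to $fs$ if $fs$ is essential, and to the base point otherwise.

**Theorem A.** *For any face system, the following are equivalent.*

1. *For every $k$-admissible $\mathcal A$, normalizations exist and*
$$N:\operatorname{Fun}(B^{op},\mathcal A)\to\operatorname{Fun}^0(N_0^{op},\mathcal A)$$
*is an equivalence.*
2. *Every $\Phi_{b,c}$ is an isomorphism.*

*The equivalence is then natural in additive functors of $\mathcal A$.*

If $B$ is an ordinary category with finite hom-sets, each $\Phi_{b,c}$ is a matrix of zeros and ones. Condition (2) says that it is square, with determinant invertible in $k$.

For a DK-triple, $\Phi_{b,c}$ is block triangular with invertible diagonal blocks, so Walde's equivalence is a special case (§4). The extension is strict even for finite categories and $k=\mathbb Z$ (§6).

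A weaker condition suffices if $N_0$ is enlarged. Call $F$ *$k$-split* if for each $b$ there is a $k$-linear combination $\rho_b$ of singular endomorphisms of $b$ such that
$$\rho_b\,s=s\qquad(s\in\partial b)$$
in the $k$-linearization of $hB$. In the Reedy case, $1-\rho_b$ is a normalization idempotent in the sense of [L2].

Let $\mathrm{Sp}_k$ consist of the spectra whose homotopy groups are $k$-modules. For a pointed presheaf $W$, let $\mathbb S_k[W]$ be its objectwise suspension spectrum, localized to $\mathrm{Sp}_k$, and put $k[W]=\pi_0\mathbb S_k[W]$. If $W$ is unpointed, first add a base point.

Put $\nabla_b=\mathbb S_k[R_b]$. Let $\mathcal N_k\subseteq\operatorname{Fun}(B^{op},\mathrm{Sp}_k)$ be the full subcategory of finite sums of the $\nabla_b$. It receives the functor $\mathbb S_k[-]:N_0\to\mathcal N_k$. Write $\operatorname{Fun}^\oplus$ for additive functors.

**Theorem B.** *A face system is $k$-split if and only if, for every $k$-admissible $\mathcal A$, normalizations exist and $N$ lifts to an equivalence*
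$$\widetilde N:\operatorname{Fun}(B^{op},\mathcal A)\simeq\operatorname{Fun}^\oplus(\mathcal N_k^{op},\mathcal A).$$
*In that case $X(b)\simeq\bigoplus_{s\in F(b)}NX(b_s)$, and $\widetilde N$ is natural in additive functors.*

The same linear condition controls non-abelian targets.

**Theorem C.** *Let $F$ be $k$-split.*

1. *Let $\mathcal C$ be a semi-abelian category whose category of abelian objects is $k$-linear. Then every $X:B^{op}\to\mathcal C$ is Kan. The functor $N$ is conservative and preserves finite limits, regular epimorphisms and reflexive coequalizers. It is monadic whenever it has a left adjoint, for instance when $\mathcal C$ is cocomplete.*
2. *Let $k=\mathbb Z$. Let $\mathcal C$ be a pointed presentable ∞-category with a conservative functor to group objects in spaces that preserves finite limits and geometric realizations. Then $\pi_jNX\cong N\pi_jX$ for all $j\ge0$, and $N$ is monadic.*

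Conversely, the Kan assertion for $k$-modules alone implies $k$-splitness (Lemma 2.2). Thus Moore's theorem for a face system holds in all semi-abelian categories as soon as it holds for abelian groups.

**Corollary D.** *For every DK-triple and every semi-abelian category, $N$ is monadic. In particular, Lack and Street's extra assumption is unnecessary.*

To my knowledge these four statements are new. The presheaves $R_b$ generalize the kernel module of [LS, W]. Essential maps, under that name, appear in work announced by Berger, Cazanave and Waschkies [BCW]. Section 3 uses standard spectral Morita theory, in the spirit of [SS]. The main new argument for Theorem C is Proposition 5.2.

## 2. Face systems and linear algebra

For a down-set $U\subseteq F(b)$, let $h_U\subseteq h_b$ consist of the maps with image in $U$. Then
$$h_U=\operatorname{colim}_{s\in U}h_{b_s}.$$
Indeed, the fibre of this colimit over $f\in h_U(x)$ is the nerve of $\{s\in U:s\ge\operatorname{im}f\}$, a poset with a least element.

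When the target has finite limits, put $X(U)=\lim_{s\in U}X(b_s)$. The $h_U$ are objectwise unions of components, so $h_{U\cup V}$ is the pushout of $h_U\leftarrow h_{U\cap V}\to h_V$. Hence
$$X(U\cup V)=X(U)\times_{X(U\cap V)}X(V).\tag{2.1}$$
If $s$ is maximal in $U$, then (F3) gives
$$h_U/h_{U\setminus s}\simeq R_{b_s},\qquad X(U)=X(U\setminus s)\times_{X(\partial b_s)}X(b_s).\tag{2.2}$$
In particular, if $X$ is Kan, then every $X(b)\to X(U)$ is a regular epimorphism.

By (F3), a proper face of $b$ has fewer faces than $b$. We may therefore argue by induction on $|F(b)|$.

**Lemma 2.1.** $\operatorname{Map}_*(R_a,R_c)\simeq\operatorname{Ess}(a,c)_+$.

*Proof.* This space is the fibre of $R_c(a)\to\operatorname{Map}(h_{\partial a},R_c)$ over the constant map. Since $*\to R_c$ is a monomorphism, the component of the constant map is contractible. So the fibre consists of those components of $\operatorname{Reg}(a,c)_+$ that every proper face sends to the base point. ∎

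Presheaves with values in an ordinary category factor through $hB$, on which $F$ is again a face system. For a presheaf of $k$-modules we have
$$X(U)=\operatorname{Hom}(k[h_U],X),\qquad NX(b)=\operatorname{Hom}(k[R_b],X).$$

**Lemma 2.2.** *The following are equivalent.*

- (a) *$F$ is $k$-split.*
- (b) *Every $k[R_b]$ is projective; that is, $N$ is exact on presheaves of $k$-modules.*
- (c) *Every inclusion $k[h_U]\to k[h_b]$ has a retraction.*
- (d) *Every presheaf of $k$-modules is Kan.*
- (e) *Every $k[R_c]$ is Kan.*

For Reedy categories, (a)⇔(b) is in [L2].

*Proof.* By Yoneda, $\rho_b$ is precisely a retraction of $k[h_{\partial b}]\to k[h_b]$. The cokernel of this inclusion is $k[R_b]$, so (a)⇔(b).

By (2.2), $k[h_b]/k[h_U]$ is an iterated extension of presheaves $k[R_a]$. Thus (b)⇒(c). The implications (c)⇒(d)⇒(e) are immediate.

Kan presheaves are closed under extensions, by the snake lemma and left exactness of $X\mapsto X(\partial b)$. So (e) and (2.2) imply that $k[h_{\partial b}]$ is Kan. Its identity map then extends to $k[h_b]$, which gives (a). ∎

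## 3. The additive theorems

Put $\mathcal M=\operatorname{Fun}(B^{op},\mathrm{Sp}_k)$, $P_b=\mathbb S_k[h_b]$ and $P_U=\mathbb S_k[h_U]$. The mapping spectra of $\mathcal M$ satisfy
$$\operatorname{map}(P_b,X)=X(b),\qquad\operatorname{map}(\nabla_b,X)=NX(b).$$
Call $Q\in\mathcal M$ *projective* if it is a retract of a finite sum of objects $P_b$. For such $Q$, Yoneda gives
$$\pi_j\operatorname{map}(Q,X)\cong\operatorname{Hom}(\pi_0Q,\pi_jX).\tag{3.1}$$

**Lemma 3.1.** *If $F$ is $k$-split, then every $\nabla_b$ is projective and $P_b\simeq\bigoplus_{s\in F(b)}\nabla_{b_s}$.*

*Proof.* Induct on $|F(b)|$. For a down-set $U\subseteq\partial b$ with maximal element $s$, there is a cofibre sequence
$$P_{U\setminus s}\to P_U\to\nabla_{b_s}.$$
The last term is projective by induction, and the first is connective. By (3.1) the connecting map vanishes. Hence $P_{\partial b}\simeq\bigoplus_{s\in\partial b}\nabla_{b_s}$, and this object is projective.

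The element $\rho_b\in\pi_0P_{\partial b}(b)$ defines a map $P_b\to P_{\partial b}$. Its restriction to $P_{\partial b}$ is the identity on $\pi_0$, hence is homotopic to the identity by (3.1). Thus $P_b\simeq P_{\partial b}\oplus\nabla_b$. ∎

We use two standard facts.

**(M)** Let $G$ be a conservative functor between presentable stable ∞-categories that preserves limits and colimits, and let $L$ be its left adjoint. Then $G$ is an equivalence if and only if the unit $\mathrm{id}\to GL$ is invertible on a set of generators. Indeed, the objects on which the unit is invertible are closed under shifts and colimits, and an adjunction with invertible unit and conservative right adjoint is an equivalence.

**(Y)** For a small additive ∞-category $\mathcal D$, the functor $\Omega^\infty$ identifies additive presheaves of connective spectra with product-preserving presheaves of spaces [GGN, §2; SAG, §C.1.5]. The Yoneda embedding therefore lifts to a fully faithful additive functor
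$$y:\mathcal D\to\operatorname{Fun}^\oplus(\mathcal D^{op},\mathrm{Sp}),$$
and $y(d)$ corepresents evaluation at $d$. If $\mathcal D$ is $k$-linear, $y(d)$ takes values in $\mathrm{Sp}_k$. If $\mathcal D$ is a full additive subcategory of a stable ∞-category, then $y(d)=\tau_{\ge0}\operatorname{map}(-,d)$.

### Proof of Theorem B

Suppose $F$ is $k$-split. First take the target $\mathrm{Sp}_k$, and put $\widetilde NX=\operatorname{map}(-,X)|_{\mathcal N_k}$. By Lemma 3.1, this functor preserves limits and colimits and is conservative.

Its left adjoint sends the generator $y(Q)$ to $Q$. The unit there is the connective cover
$$\tau_{\ge0}\operatorname{map}(-,Q)\to\operatorname{map}(-,Q),$$
which is invertible on $\mathcal N_k$ by (3.1). So $\widetilde N$ is an equivalence by (M). Its inverse is restriction along $P:B\to\mathcal N_k$.

Now let $\mathcal A$ be $k$-admissible. After enlarging the universe we may assume it is small. Use $y$ to regard it as a full subcategory of $\widehat{\mathcal A}=\operatorname{Fun}(\mathcal A^{op},\mathrm{Sp}_k)$. It is closed under finite sums. By weak idempotent completeness it is also closed under complements: if $A$ and $A\oplus Z$ belong to $\mathcal A$, so does $Z$.

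Applying $\operatorname{Fun}(\mathcal A^{op},-)$ to the equivalence just proved gives the equivalence for $\widehat{\mathcal A}$. For $X:B^{op}\to\widehat{\mathcal A}$, Lemma 3.1 gives
$$X(b)\simeq NX(b)\oplus\bigoplus_{s\in\partial b}NX(b_s).$$
By induction on $|F(b)|$,
$$X\text{ takes values in }\mathcal A\iff NX\text{ takes values in }\mathcal A.\tag{3.2}$$
So normalizations exist in $\mathcal A$, and the equivalence restricts to $\mathcal A$. Its inverse is a restriction functor, hence is natural in additive functors.

Conversely, take for $\mathcal A$ the ordinary category of $k$-modules. An equivalence of abelian categories is exact, so $N$ is exact. Now apply Lemma 2.2. ∎

### Proof of Theorem A

The map $\Phi_{b,c}$ is induced by a map of connective objects of $\mathrm{Sp}_k$:
$$\nabla_c(b)\longrightarrow\bigoplus_{s\in F(b)}\mathbb S_k[\operatorname{Ess}(b_s,c)].$$
By the Hurewicz theorem, condition (2) holds if and only if these maps are isomorphisms on homotopy groups.

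Fix $c$ and $j$, and put
$$X=\pi_j\nabla_c,\qquad Y(a)=\pi_j\mathbb S_k[\operatorname{Ess}(a,c)].$$
Then $Y(a)$ is a direct summand of $X(a)$ contained in $NX(a)$. Let $p_a:X(a)\to Y(a)$ be the projection that kills the inessential components. The map on $\pi_j$ is $\varphi_b=(p_{b_s}s^*)_{s\in F(b)}$.

**Claim.** *All $\varphi_b$ are bijective if and only if $X$ is Kan and $Y(a)=NX(a)$ for all $a$.*

Two representatives in $F$ of a face differ by an isomorphism, which matches faces by (F3). Precomposition with it preserves and reflects essential maps. Hence $\varphi$ does not depend on the representatives, and $\varphi_{b_s}s^*$ is $\varphi_b$ followed by projection to the faces $t\le s$.

Suppose $\varphi_{b_s}$ is bijective for all $s\in\partial b$. Then
$$X(\partial b)\cong\lim_{s\in\partial b}\ \bigoplus_{t\le s}Y(b_t)=\bigoplus_{t\in\partial b}Y(b_t).$$
This identifies $\varphi_b$ with
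$$(p_b,\mathrm{res}):X(b)\to Y(b)\oplus X(\partial b).$$
That map is bijective exactly when $\mathrm{res}$ is surjective and $p_b$ maps its kernel $NX(b)$ bijectively to $Y(b)$. The latter condition means $NX(b)=Y(b)$. The claim follows by induction on $|F(b)|$.

Both conditions of the theorem imply that $F$ is $k$-split. For (1), take $k$-modules as the target and use Lemma 2.2(b). For (2), use the claim with $j=0$ and Lemma 2.2(e). We may therefore assume $k$-splitness. Every $X$ above is then Kan, so (2) says exactly that $Y=NX$ for all $c$ and $j$.

Apply (M) to $N:\mathcal M\to\operatorname{Fun}^0(N_0^{op},\mathrm{Sp}_k)$; its hypotheses hold by Lemma 3.1. The target is generated by the objects $\mathbb S_k[\operatorname{Map}_*(-,R_c)]$, which corepresent the evaluations. The left adjoint sends them to the $\nabla_c$. By Lemma 2.1, the units are the maps
$$\mathbb S_k[\operatorname{Ess}(a,c)]\to\operatorname{map}(\nabla_a,\nabla_c).$$
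By (3.1), on $\pi_j$ these are the inclusions $Y(a)\subseteq NX(a)$. Hence $N$ is an equivalence for $\mathrm{Sp}_k$ if and only if (2) holds. In particular, (1) implies (2).

If (2) holds, the equivalence passes to $\widehat{\mathcal A}$ as before, and restricts to $\mathcal A$ by (3.2). It is natural because it is $\widetilde N$ followed by restriction to $N_0$. ∎

**Corollary 3.2.** *Let $B$ be an ordinary category with finite hom-sets. The conditions of Theorem A hold if and only if $F$ is $k$-split and all the matrices $\Phi_{b,c}$ are square.*

*Proof.* Necessity follows from the proof above. For sufficiency, only $j=0$ matters, since homology is concentrated in degree zero. By Theorem B, $X(b)\cong\bigoplus_sNX(b_s)$. Each $Y(b_s)$ is a summand of the finitely generated free module $NX(b_s)$. Squareness forces their ranks to agree, so $Y=NX$ and the claim applies. ∎

**Remark 3.3.** Suppose the essential maps form a subcategory $\operatorname{Ess}\subseteq B$ containing all equivalences. Then $b\mapsto R_b$ is a functor $\operatorname{Ess}\to N_0$, and restriction gives
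$$\operatorname{Fun}^0(N_0^{op},\mathcal A)\simeq\operatorname{Fun}(\operatorname{Ess}^{op},\mathcal A).$$
For $\mathrm{Sp}_k$ this follows from (M) and Lemma 2.1. It then passes to $\widehat{\mathcal A}$ and restricts to $\mathcal A$.

## 4. Walde's theorem as a special case

A DK-triple consists of an ordinary category $B$ and subcategories $E,E^\vee$ containing all isomorphisms. A *Mono* is an arrow not of the form $ge$ with $e\in E$ non-invertible. Singular and regular arrows are defined using $E^\vee$. The axioms are as follows.

- **(T1)** Every arrow factors, uniquely up to unique isomorphism, as $sne$ with $s\in E^\vee$, $n$ a regular Mono and $e\in E$.
- **(T2)** The isomorphism classes of $E$-arrows out of $b$ and of $E^\vee$-arrows into $b$ can be numbered $e_1,\dots,e_m$ and $s_1,\dots,s_m$ so that $e_is_i$ is invertible and $e_is_j$ is non-invertible for $i>j$.
- **(T3)** $E^\vee\circ E$ is closed under composition.
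- **(T4)** A composite of two regular Monos is a Mono.
- **(T5)** If $n$ is a Mono and $f$ is singular, then $nf$ is singular.

**Proposition 4.1.** *For a DK-triple, $F=E^\vee$ is a face system whose essential maps are the regular Monos. Every $\Phi_{b,c}$ is invertible over $\mathbb Z$.*

*Proof.* By (T2), the arrows of $F$ are split monomorphisms, every arrow of $E$ has a section in $F$, and (F1) holds. In particular, identities are regular Monos.

Suppose $f=sne$ also equals $s'f'$ with $s'\in F$. Factoring $f'$ and using uniqueness gives $s\cong s's''$ with $s''\in F$. Thus $\operatorname{im}f=s$, proving (F2). The case $f=s$ proves (F3).

Regular Monos are essential by (T5). Any other regular map is $ne$ with $e$ non-invertible. Its composite with a section of $e$ in $F$ is regular, so it is not essential. Therefore
$$\operatorname{Reg}(b,c)\cong\coprod_{e:b\to b_e}\operatorname{Ess}(b_e,c),\qquad ne\leftrightarrow n,\tag{4.1}$$
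where $e$ runs over representatives of the $E$-arrows out of $b$.

The $(s,e)$-block of $\Phi_{b,c}$ sends $n$ to $nes$ if this map is essential, and to zero otherwise. It is bijective when $es$ is invertible.

If $es$ is not invertible, write $es=s'e'$ by (T3). If $s'$ is non-invertible, then $nes$ is singular. If $e'$ is non-invertible, then $nes$ is not a Mono. In either case the block is zero. By (T2), $\Phi_{b,c}$ is block triangular with invertible diagonal blocks. ∎

By Lemma 2.1, our $N_0$ is Walde's. His Kan extension computes the colimit weighted by $R_b$, which is our normalization with target $\mathcal A^{op}$. So Theorem A recovers [W, Theorem 1].

## 5. The non-abelian theorem

Assume that $F$ is $k$-split. Until the proof of Theorem C(2), targets are ordinary categories, and we replace $B$ by $hB$.

### 5.1. Splitness forces a lattice of faces

By Lemma 2.2(c), each down-set $U\subseteq F(b)$ admits an element
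$$\rho=\sum_fc_ff\in k[h_U(b)]\quad\text{with}\quad\rho t=t\ \text{ for all }t\in U.\tag{5.1}$$
We need a refinement.

**(∗)** *Let $S$ be a set of faces lying below every maximal element of $U$. Then $\rho$ can be chosen so that each of its terms $f$ satisfies $ft=t$ for all $t\in S$.*

Indeed, let $s$ be maximal in $U$. Whether $f$ has this property depends only on $fs$, and it does have it if $fs=s$. Deleting all terms without the property therefore preserves the equation $\rho s=s$. These equations for maximal $s$ imply (5.1).

**Lemma 5.1.** *Every face is a split monomorphism, and $F(b)$ is a lattice. For $s,t\in F(b)$, every functor $X$ from $B^{op}$ to an ordinary category gives a pushout*
$$X(b_{s\wedge t})=X(b_s)\sqcup_{X(b)}X(b_t).$$

*Proof.* Apply (5.1) to the down-set generated by $s$. Some term $f=sr$ satisfies $srs=s$, so $rs=1$.

Suppose that a set $S$ of faces has distinct minimal upper bounds $s_1,s_2$. Apply (∗) to the down-set they generate. For every term $f$ and for $i=1,2$, the face $\operatorname{im}(fs_i)$ is an upper bound of $S$. It is contained in $\operatorname{im}f$, which lies below $s_1$ or $s_2$. By minimality,
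$$\operatorname{im}(fs_1)=\operatorname{im}(fs_2)=\operatorname{im}f\in\{s_1,s_2\}.$$
Let $\rho_2$ be the sum of the terms with image $s_2$. The equations $\rho s_i=s_i$ give $\rho_2s_1=0$ and $\rho_2s_2=s_2$. The coefficients of $\rho_2$ then sum both to $0$ and to $1$, a contradiction.

Since $F(b)$ is finite and has a largest element, every subset has a join. So $F(b)$ is a lattice.

For each $c$, the presheaf $Z=k[h_c]$ is Kan. By (2.1), the sequence
$$Z(b)\to Z(b_s)\oplus Z(b_t)\to Z(b_{s\wedge t})\to0$$
is exact. The free $k$-module functor preserves pushouts and reflects isomorphisms. Hence
$$B(b_{s\wedge t},-)=B(b_s,-)\sqcup_{B(b,-)}B(b_t,-)$$
in $\operatorname{Fun}(B,\mathrm{Set})$. Map this pushout into the functors $\operatorname{Hom}(X(-),T)$ and apply Yoneda. ∎

### 5.2. Facts about semi-abelian categories

A semi-abelian category is pointed, Barr-exact and protomodular, with finite coproducts. A *normal* subobject is a kernel. We use the following standard facts [BB].

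- **(S1)** Regular epimorphisms are the cokernels of their kernels, and the short five lemma holds. The kernel and any section of a split epimorphism jointly generate its domain.
- **(S2)** Finite joins of normal subobjects are normal. So are images of normal subobjects under regular epimorphisms.
- **(S3)** If a morphism $T_1\times T_2\to C$ restricts to a regular epimorphism on each factor, then $C$ is an abelian group object.
- **(S4)** Every reflexive relation is an effective equivalence relation.

An *element* of $Z$ means a morphism $T\to Z$. We may replace $T$ by the domain of a regular epimorphism onto $T$ finitely many times. This preserves and reflects equations, and it lets us lift elements along regular epimorphisms.

We also use the approximate subtraction of Bourn and Janelidze [BJ]. By (S1), the map
$$([1,1],[1,0]):T+T\to T\times T$$
is a regular epimorphism. So there are a regular epimorphism $q:T'\to T$ and a map $w:T'\to T+T$ with $[1,1]w=0$ and $[1,0]w=q$. For elements $x,y:T\to Z$, put $x\ominus y=[x,y]w$. Suppressing $q$, we have
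$$x\ominus x=0,\qquad x\ominus0=x,\qquad g(x\ominus y)=gx\ominus gy$$
for every morphism $g$. In an abelian object $x\ominus y=x-y$, because $[x,y]=(x-y)[1,0]+y[1,1]$.

### 5.3. The Kan property

**Proposition 5.2.** *Let $\mathcal C$ be as in Theorem C(1), and let $X:B^{op}\to\mathcal C$. For every down-set $U\subseteq F(b)$, the restriction $g:X(b)\to X(U)$ is a regular epimorphism.*

We first show that the obstruction is an abelian object, and then use (5.1) to show that it vanishes. The first part is analogous to known results on subdirect products in universal algebra; compare [KS].

*Proof.* Induct on $|U|$. If $U$ is empty, then $X(U)=0$. If $U$ has a single maximal element, then $g$ is split by Lemma 5.1.

So let $s_1,\dots,s_n$ be the maximal elements, with $n\ge2$, and put
$$L=X(U),\qquad s_0=s_1\wedge\dots\wedge s_n.$$
By induction, $X(b)\to X(V)$ is a regular epimorphism for every down-set $V\subsetneq U$. Hence $L\to X(V)$ is a regular epimorphism for every down-set $V\subseteq U$.

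An element $x:T\to L$ is the same as a natural transformation $h_U\to\mathcal C(T,X(-))$. Write $x(f)$ for its value at $f$. For $0\le i\le n$, put
$$K_i=\ker\bigl(X(b)\to X(b_{s_i})\bigr),\qquad L_i=\ker\bigl(L\to X(b_{s_i})\bigr),\qquad I_i=g(K_i)\subseteq L_i.$$
For $i\ge1$, let $V_i$ be the down-set generated by the maximal elements other than $s_i$, and let $q_i:L\to X(V_i)$ be the restriction. Note that $s_0\in V_i$.

**Step 1: $I_0$ is normal in $L$.** Let $i\ge1$. Since $q_ig$ is a regular epimorphism, $q_i(I_i)$ is normal in $X(V_i)$ by (S2). Since $L$ embeds in $X(b_{s_i})\times X(V_i)$, the map $q_i$ is monic on $L_i$. Thus
$$I_i=L_i\cap q_i^{-1}\bigl(q_i(I_i)\bigr),$$
which is normal in $L$.

The pushouts of Lemma 5.1, together with (S1) and (S2), give $K_0=K_1\vee\dots\vee K_n$. Direct images preserve joins. So $I_0=I_1\vee\dots\vee I_n$ is normal.

Let $\phi:L_0\to C=L_0/I_0$ be the quotient.

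**Step 2: $C$ is abelian.** Put $T_i=\ker q_i\subseteq L_0$. Given an element $x$ of $L_0$, choose $y$ in $X(b)$ with $q_igy=q_ix$. Then $y$ lies in $K_0$, because $s_0\in V_i$. The element $x\ominus gy$ lies in $T_i$, and
$$\phi(x\ominus gy)=\phi x\ominus0=\phi x.$$
So $T_i\to C$ is a regular epimorphism.

Since $U=V_1\cup V_2$, formula (2.1) identifies the kernel of $L\to X(V_1\cap V_2)$ with $T_1\times T_2$. This kernel lies in $L_0$. By (S3), $C$ is abelian. In particular, every $\mathcal C(T,C)$ is a $k$-module.

**Step 3: $\phi$ respects linear relations that hold on every face.** Consider a finite family of scalars $c_j\in k$ and elements $x_j:T\to L_0$. Call it *balanced* if, for every $u\in U$,
$$\sum_jc_j[x_j(u)]=0$$
in the free $k$-module on the set $\mathcal C(T,X(b_u))$. We claim that every balanced family satisfies
$$\sum_jc_j\,\phi x_j=0.\tag{5.2}$$

Use downward induction on a down-set $V\subseteq U$ that contains $s_0$ and on which all the $x_j$ vanish. Such a $V$ exists because the $x_j$ lie in $L_0$. If $V=U$, all $x_j$ are zero.

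Otherwise choose $t$ minimal in $U\setminus V$, and put $W=\{u\in U:u\not\ge t\}$. Then $V\subseteq W$, and both $W$ and $W\cup\{t\}$ are down-sets. All faces strictly below $t$ lie in $V$. So by (2.2), the pair $(0,x_j(t))$ is an element of $X(W\cup\{t\})$.

Lift it to an element $\lambda_j$ of $L$, choosing the same lift whenever the elements $x_j(t)$ agree. Each $\lambda_j$ lies in $L_0$. Balance at $t$ gives
$$\sum_jc_j\,\phi\lambda_j=0.$$

Put $x_j'=x_j\ominus\lambda_j$, using the same $w$ for all $j$. We check that this family is balanced.

- For $u\in W$, we have $x_j'(u)=x_j(u)$.
- For $u\ge t$, the element $x_j(u)$ determines $x_j(t)$, hence $\lambda_j$, hence $x_j'(u)$. So the new formal sum at $u$ is the image of the old one under a map of sets, and is zero.

The $x_j'$ vanish on $V\cup\{t\}$. By induction,
$$0=\sum_jc_j\phi x_j'=\sum_jc_j\phi x_j-\sum_jc_j\phi\lambda_j=\sum_jc_j\phi x_j.$$
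This proves (5.2).

**Step 4: $C=0$.** By (∗), choose $\rho=\sum c_ff$ as in (5.1), with $fs_0=s_0$ for every term. Let $x$ be an element of $L_0$.

Each $x(f)$ is an element of $X(b)$. Its restriction along $s_0$ is $x(fs_0)=x(s_0)=0$. Thus $x_f:=g(x(f))$ lies in $I_0$.

For $u\in U$ we have $x_f(u)=x(fu)$. Applying the linear extension of $x$ to the equation $u=\rho u$ gives
$$[x(u)]-\sum_fc_f[x_f(u)]=0.$$
By Step 3, $\phi x=\sum_fc_f\phi x_f=0$. Taking $x$ to be the identity of $L_0$ gives $I_0=L_0$.

The image of $g$ therefore contains $L_0$. It also maps onto $X(b_{s_0})$, since $s_0$ is split. By the short five lemma it equals $L$. ∎

### 5.4. Monadicity

*Proof of Theorem C(1).* Every presheaf is Kan by Proposition 5.2. So there are natural short exact sequences
$$0\to NX(b)\to X(b)\to X(\partial b)\to0.$$
The short five lemma and induction on $|F(b)|$ show that $N$ is conservative. It preserves finite limits by its definition.

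Let $p:X\to Y$ be a regular epimorphism with kernel $K$. Lift an element $y$ of $NY(b)$ to an element $x$ of $X(b)$. The restriction of $x$ to $\partial b$ lies in $K(\partial b)$. Since $K$ is Kan, this restriction extends to an element $z$ of $K(b)$. Then $x\ominus z$ lies in $NX(b)$ and maps to $y$. So $N$ preserves regular epimorphisms.

A reflexive pair factors as a regular epimorphism followed by a reflexive relation. By (S4), that relation is the kernel pair of the coequalizer. Since $N$ preserves regular epimorphisms and kernel pairs, it preserves this coequalizer. Beck's theorem gives monadicity whenever a left adjoint exists.

The left adjoint sends $Y$ to the presheaf whose value at $b$ is the colimit of $Y$ weighted by the pointed functor $c\mapsto R_c(b)$. It exists whenever these colimits do, in particular when $\mathcal C$ is cocomplete. ∎

*Proof of Corollary D.* A DK-triple is $\mathbb Z$-split, by Proposition 4.1 and the proof of Theorem A. By (4.1), the weight $c\mapsto R_c(b)$ is a finite wedge of corepresentables. The weighted colimit is therefore the finite coproduct $\coprod_eY(b_e)$, which exists. Theorem C(1) now applies.

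By [W, §6.1], Lack–Street data on a category $\mathscr P$ give a DK-triple on $\mathscr P^{op}$ with the same kernel module. Their normalization functor is therefore $N$. ∎

*Proof of Theorem C(2).* Here $B$ is again an ∞-category. First let $X$ take values in group objects in spaces. We show by induction on $|U|$ that
$$\pi_j(X(U))\cong(\pi_jX)(U)\quad\text{for all }j.$$
In (2.2), the map $X(b_s)\to X(\partial b_s)$ is surjective on all homotopy groups. This follows from the inductive hypothesis and from part (1) applied to the presheaves of groups $\pi_jX$. The Mayer–Vietoris sequence gives the inductive step.

The long exact sequence of the fibre now gives $\pi_jNX\cong N\pi_jX$. By part (1), $N$ is conservative.

Geometric realization of group objects commutes with pullback along a levelwise $\pi_0$-surjection. To see this, deloop. The result is a pullback square of levelwise connected simplicial spaces, and realization preserves such a square by [BF, Theorem B.4]. Induction using (2.2) now shows that $X\mapsto X(U)$ preserves geometric realizations, and then that $N$ does.

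The given functor on $\mathcal C$ transfers these properties to $\mathcal C$-valued presheaves. Finally, $N$ is an accessible, limit-preserving functor between presentable ∞-categories, so it has a left adjoint. A conservative right adjoint between such categories that preserves geometric realizations is monadic [HA, Theorem 4.7.3.5]. ∎

## 6. Examples

**6.1. Triangularity is unnecessary.** Let $\Gamma$ be a nonsingular $n\times n$ matrix of zeros and ones, with $n\ge2$. Consider the pointed sets
$$z=\{0\},\qquad a=\{0,1\},\qquad b=\{0,\dots,n\}.$$
Let $B$ be generated by the pointed maps to and from $z$, the maps $s_j:a\to b$ with $s_j(1)=j$, and the maps $e_i:b\to a$ with $e_i(j)=\Gamma_{ij}$. Its nonzero non-identity arrows are the $s_j$, $e_i$ and $s_je_i$.

The identities, the $s_j$ and the maps out of $z$ form a face system $F$. Only identities are essential. The matrix $\Phi_{b,a}$ is the transpose of $\Gamma$, and all the others are $(1)$ or $0\times0$. So
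$$N:\operatorname{Fun}(B^{op},\mathcal A)\to\mathcal A^3$$
is an equivalence for all $k$-admissible $\mathcal A$ exactly when $\det\Gamma\in k^\times$. This parallels the classical sandwich-matrix criterion for semigroup algebras.

The matrix
$$\Gamma=\begin{pmatrix}1&1&0\\0&1&1\\1&1&1\end{pmatrix}$$
has determinant $1$, so the equivalence holds integrally. But no DK-triple has $E^\vee=F$. By (4.1) all the $e_i$ would belong to $E$, and (T2) would then force some row of $\Gamma$ to contain a single $1$.

**6.2. A coherent form of Kuhn's theorem.** Let $B$ be the category of finite-dimensional $\mathbb F_q$-vector spaces, $F$ the injections, and $k=\mathbb Z[1/q]$. Regular maps are surjections, and essential maps are isomorphisms.

Kovács [Ko] proved that the ideal of $k[M_n(\mathbb F_q)]$ spanned by the singular matrices has an identity element. Since injections split, this element serves as $\rho_b$. The matrices $\Phi_{b,c}$ are square, because there are as many surjections $b\to c$ as injections $c\to b$. Corollary 3.2 and Remark 3.3 give
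$$\operatorname{Fun}(B^{op},\mathcal A)\simeq\prod_{n\ge0}\operatorname{Fun}(B\mathrm{GL}_n(\mathbb F_q),\mathcal A)$$
for every $\mathbb Z[1/q]$-admissible ∞-category $\mathcal A$.

**6.3. Pirashvili's theorem for ∞-operads.** Let $\mathcal O^\otimes\to\mathrm{Fin}_*$ be a small ∞-operad. The inert maps form a face system on $B=(\mathcal O^\otimes)^{op}$, in which the faces of a tuple of colours are its subtuples. Regular maps correspond to active maps. Essential maps correspond to active maps lying over surjections; these form a subcategory $\mathcal O^\otimes_{\mathrm{surj}}$.

We have
$$\operatorname{Reg}(b,c)=\coprod_\alpha\prod_i\operatorname{Mul}(c_{\alpha^{-1}(i)};b_i),$$
where $\alpha$ runs over maps from the index set of $c$ to that of $b$. On the summand $\alpha$, only the face $\operatorname{im}\alpha$ contributes to $\Phi_{b,c}$. That component forgets the factors $\operatorname{Mul}(\varnothing;b_i)$ for $i\notin\operatorname{im}\alpha$.

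So condition (2) of Theorem A holds if and only if every space of nullary operations has the $k$-homology of a point. Sufficiency follows from the Künneth theorem. For necessity, take $c$ empty and $b$ a single colour. Under this condition,
$$\operatorname{Fun}(\mathcal O^\otimes,\mathcal A)\simeq\operatorname{Fun}(\mathcal O^\otimes_{\mathrm{surj}},\mathcal A).$$
This applies integrally to every unital ∞-operad, including the little discs operads. The commutative operad gives the coherent Pirashvili theorem of [W].

**6.4. Crossed simplicial groups and Reedy categories.** In a crossed simplicial group $\Delta G$, every map is uniquely an automorphism followed by a map of $\Delta$. Hence the injections of $\Delta$ preserving $0$ form a face system on $\Delta G$, with the same face posets as on $\Delta$. The elements $\rho_b$ for $\Delta$ still work. So Theorems B and C apply integrally to cyclic, paracyclic, dihedral and symmetric objects. They give coherent and non-abelian counterparts of the crossed simplicial correspondences in [Wa].

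Likewise, let $\mathscr C$ be a generalized Reedy category as in [L2] whose negative arrows are epimorphisms. Those arrows form a face system on $\mathscr C^{op}$, and its standard modules are the $k[R_b]$. Whenever Li's projectivity criterion holds at every object over $k$, Theorems B and C apply.
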